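\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bin}{\mathrm{Bin}}

\title{Quotas and the Cooperation Bound in Favor Exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
\c{C}elebi (2023) shows that with substitutable favors, bilateral enforcement supports only boundedly many relationships per player, however patient the players are. That bound assumes that no favor is refused and no link is removed in equilibrium. I drop both assumptions. For every degree $d$ above the bound for arbitrarily patient players and every refusal rate $\eps\in(0,1/2]$, I find the patience needed to support $d$ relationships, up to a constant factor in general and with the exact leading constant when $d\to\infty$ and $\eps d\to0$. I then find the exact rate at which the best bilateral equilibrium approaches long-run efficiency. The efficient number of relationships grows like $(\lambda\log\lambda)^{1/4}$, where $\lambda$ is the discounted number of favors a player needs. Quotas attain these bounds.
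\end{abstract}

\section{Introduction}

Many informal relationships are policed only by the two people involved. Each helps the other because a refusal would end the relationship. This threat weakens when partners can replace one another, since a well-connected person hardly misses any one of them. \c{C}elebi (2023, Theorem 1) turns this observation into a cooperation bound $B^*$: if all favors are provided and all links are kept, nobody has more than $B^*$ partners. The bound stays finite as the discount factor tends to one.

Substitutability has a second consequence. Suppose that Ann exchanges favors with Ben and Cleo, and then drops Ben. Cleo is not told, but Ann now turns to her more often. If Cleo limits how many favors she does for Ann, then Ann cannot replace Ben, and has a reason to keep him. The limit depends only on the history between Ann and Cleo, so enforcement is still bilateral. Its cost is that Ann sometimes reaches the limit by bad luck and is refused. This paper determines how much cooperation such refusals can buy.

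\paragraph{Approximately Stable Networks.}
Call a network $\eps$-stable if some bilateral equilibrium can settle on it with at most a fraction $\eps$ of requests refused on each link. For fixed parameters and small enough $\eps$, these are exactly \c{C}elebi's stable networks (Proposition \ref{p:exact}). Theorem \ref{t:bound} extends the cooperation bound to all $\eps\in(0,1/2]$. Let $\lambda$ be the expected discounted number of favors that a player needs. Beyond the degrees that patience alone can support, the value of $\lambda$ required for $d$ relationships is of order
\[
\frac{d}{\eps^2\log(1/\eps)}\quad\text{if }\eps d\ge1,
\qquad\qquad
\frac{d^3\log(e/(\eps d))}{\log d}\quad\text{if }\eps d\le1 .
\]
When $d\to\infty$ and $\eps d\to0$, the leading constant is $2$. Necessity allows mixed and nonstationary strategies, irregular networks, and link removal on the equilibrium path. Sufficiency holds on every $d$-regular network, in pure strategies.

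\paragraph{Efficiency of Bilateral Enforcement.}
A need goes unmet either because no partner can help or because the partner who is asked refuses. More links make the first event rarer, but require more refusals. Theorem \ref{t:eff} solves this trade-off over all bilateral equilibria. If a partner is unable to help with probability $q$, the smallest long-run share of unmet needs in a large society is
\[
q^{(1+o(1))\hat B},\qquad \hat B=\left(\frac{\lambda\log\lambda}{8\log(1/q)}\right)^{1/4},
\]
as $\lambda\to\infty$. In any equilibrium attaining this rate, almost all players have $(1+o(1))\hat B$ links.

\paragraph{Related Literature.}
The model, the solution concept and the closest result are due to \c{C}elebi (2023), who builds on Jackson, Rodriguez-Barraquer and Tan (2012). I am not aware of an earlier bound for the bilateral equilibria of this model that are not stable. In Kandori (1992) and Ellison (1994), a deviation reaches third parties because its victim changes how she treats them. Bilateral strategies rule this out, and here the information travels through the frequency of requests.

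The strategies I use combine the reviews of Radner (1985) with budgets in the spirit of Jackson and Sonnenschein (2007). They are related to the chip strategies of M\"obius (2001) and Olszewski and Safronov (2018). Chips address private information within a relationship, whereas a quota here protects the other relationships of the person subject to it.

Bounding incentives by the statistical detectability of a deviation is an established method; see Sugaya and Wolitzky (2023, 2025). Frick, Iijima and Ishii (2023) show in a moral hazard problem that lenient tests achieve the optimal exponential rate of convergence to the first best. I use both ideas. Two features are specific to the present problem. The precision of monitoring falls with the size of the network. In addition, a player's behavior on one link must remain optimal whatever has happened on her other links.

\section{Model}

I use the model of \c{C}elebi (2023) with substitutable favors. There are $n$ players and a commonly known initial network $g_0$. In a network $g$, player $i$ has neighbors $N_i$ and degree $d_i$. Period $t=0,1,\ldots$ begins with a network $g_t$ and proceeds as follows.
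\begin{enumerate}
\item Each player may permanently remove any of her links.
\item At most one player needs a favor. Each does so with probability $\alpha\in(0,1/n]$.
\item Each of her neighbors is independently able to help with probability $p\in(0,1)$. If any are able, one of them is chosen uniformly and receives a \emph{request}.
\item That neighbor provides the favor or refuses it. The requester and the neighbor get $(v,-c)$ in the first case and $(0,-\gamma)$ in the second, where $v>c>\gamma\ge0$.
\end{enumerate}
The discount factor is $\delta\in(0,1)$. Players observe only their own links and interactions. The bilateral history $h_{t,ij}$ records the dates, directions and outcomes of past requests between $i$ and $j$. A \emph{bilateral equilibrium} is a sequential equilibrium in which the possibly mixed decisions about each link $ij$ depend only on $t$ and $h_{t,ij}$.

Write
\[
q=1-p,\qquad \lambda=\frac{\alpha}{1-\delta},\qquad w(d)=\frac{1-q^d}{d},\qquad a_d=\alpha w(d).
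\]
A player with $d$ links asks a given neighbor with probability $a_d$ per period. The function $w$ is strictly decreasing, and $p\le dw(d)\le1$. For $d\ge2$, losing a link raises this probability by the proportion
\[
u_d=\frac{a_{d-1}}{a_d}-1\le\frac1{d-1},\qquad\text{and}\qquad du_d\to1\ \text{ as }d\to\infty .
\]
The parameters $(p,v,c,\gamma)$ are fixed throughout. The constants in the theorems do not depend on $n$, $\alpha$, $\delta$ or the network. Large societies require small $\alpha$, which corresponds to short periods. Logarithms are natural.

\section{Bilateral Enforcement and Quotas}

\subsection{Stable Networks}

A network is \emph{stable} if some bilateral equilibrium starting from it has no refusals and no removals on its path. \c{C}elebi (2023, Proposition 2) shows that $g$ is stable if and only if
\begin{equation}\label{e:sust}
\delta\lambda\left[vpq^{d_i-1}-c\,w(d_j)\right]\ge c-\gamma\qquad\text{for all $i$ and $j\in N_i$}.
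\end{equation}
Let $B^*$ be the largest $d$ satisfying this inequality with $d_i=d_j=d$, or zero if there is none. Theorem 1 of that paper states that stable networks have maximum degree at most $B^*$, and that $B^*$-regular networks are stable. The ratio $w(d)/(pq^{d-1})=d^{-1}\sum_{k=0}^{d-1}q^{-k}$ increases to infinity. Hence, for every $\delta$,
\[
B^*\le\bar B:=\max\{d: vpq^{d-1}\ge c\,w(d)\}<\infty .
\]

\subsection{Approximately Stable Networks}

Links are never added, so on every path of play the network is eventually equal to some $g_\infty$. For each ordered pair $(i,k)$ linked in $g_\infty$, consider the fraction of $i$'s requests to $k$ before period $T$ that were refused. If $r=(r_{ik})$ is a limit point of this vector as $T\to\infty$, I call $(g_\infty,r)$ a \emph{long-run outcome} of the path.

\begin{defn}
A network $g$ is \textbf{$\eps$-stable} if there is a bilateral equilibrium, from some initial network, in which with positive probability play has a long-run outcome $(g,r)$ with all $r_{ik}\le\eps$.
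\end{defn}

This requirement is weak, which makes impossibility results about it strong. It still reduces to stability when $\eps$ is small.

\begin{prop}\label{p:exact}
For each $(n,\alpha,\delta)$ there is an $\eps>0$ such that the $\eps$-stable networks are exactly the stable networks.
\end{prop}

\subsection{Quotas}

A \emph{quota profile} is given by positive integers $L,K$ and a nonincreasing function $Q$ from the nonnegative integers to themselves. Time is divided into blocks of $L$ periods. If $i$ made $S$ requests to $k$ in the previous $K$ blocks, then $k$ \emph{owes} $i$ the first $Q(S)$ favors that $i$ requests in the current block. Blocks before period $0$ count as empty.

A link is \emph{in good standing} until an owed favor is refused on it. While it is in good standing, both players keep it, provide the favors they owe, and refuse the others. Afterwards, both remove it and refuse all requests on it. These strategies depend only on bilateral histories, and no link is removed on their path.

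\begin{defn}
\textbf{Quotas support $g$ with refusal rate $\eps$} if some quota profile starting from $g$ is a bilateral equilibrium in which a request on any given link, in either direction and in any given period, is refused with ex ante probability at most $\eps$.
\end{defn}

Such a network is $\eps$-stable by the strong law of large numbers, because the number of refusals in a block is a fixed function of $K+1$ consecutive i.i.d.\ request counts.

\subsection{The Cooperation Bound}

For $d\ge2$ and $\eps\in(0,1/2]$, define
\[
\Lambda(d,\eps)=
\begin{cases}
\dfrac{d}{\eps^2\log(1/\eps)}&\text{if }\eps d\ge1,\\[3mm]
\dfrac{d^3\log(e/(\eps d))}{\log d}&\text{if }\eps d\le1.
\end{cases}
\]

\begin{thm}\label{t:bound}
There are constants $C_1,C_2>0$ such that the following hold for all $d>\bar B$ and $\eps\in(0,1/2]$.
\begin{itemize}
\item[(i)] If $\lambda<C_1\Lambda(d,\eps)$, then no network with maximum degree $d$ is $\eps$-stable.
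\item[(ii)] If $\lambda\ge C_2\Lambda(d,\eps)$, then quotas support every $d$-regular network with refusal rate $\eps$.
\end{itemize}
Moreover, for each $\zeta\in(0,1)$ there is an $M$ such that, whenever $d\ge M$ and $\eps d\le1/M$, one can take $C_1=2-\zeta$ and $C_2=2+\zeta$.
\end{thm}

For any fixed positive refusal rate, the cooperation bound in a large society therefore grows linearly in $\lambda$, with slope of order $\eps^2\log(1/\eps)$. With no refusals it never exceeds $\bar B$.

The intuition is as follows. Dropping one of $d$ partners saves a fraction $1/d$ of a player's costs. To deter this, the remaining partners must raise their probability of refusing her by about $1/d$. Over the horizon $1/(1-\delta)$, each of them sees about $\lambda/d$ requests, and the deviation raises this number by about $\sqrt{\lambda/d^3}$ standard deviations. A small shift of this size raises the rejection probability of a test of size $\eps$ by about $\eps\sqrt{\log(1/\eps)}\sqrt{\lambda/d^3}$. Equating this to $1/d$ gives the first branch of $\Lambda$.

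When $\eps$ is very small, it pays to wait for more evidence. All the partners can punish, so the punishment is of order $d$ times the gain and can be delayed by $\log d$ horizons. The relative entropy accumulated by then is about $\lambda\log d/(2d^3)$. This explains the second branch and the constant $2$.

\section{Efficiency of Bilateral Enforcement}

In a long-run outcome $(g,r)$, the share of needs that go unmet is
\[
U(g,r)=\frac1n\sum_i\Big[q^{d_i}+\sum_{k\in N_i}w(d_i)r_{ik}\Big].
\]
The average payoff per period falls short of $\alpha(v-c)$ by an amount between $\alpha(v-c)U$ and $\alpha vU$. Every stable equilibrium has $U\ge q^{\bar B}$. Recall that $\hat B=\big(\lambda\log\lambda/(8\log(1/q))\big)^{1/4}$.

\begin{thm}\label{t:eff}
For each $\zeta\in(0,1/10]$ there is a $\lambda_\zeta$ such that the following hold whenever $\lambda\ge\lambda_\zeta$.
\begin{itemize}
\item[(i)] In every bilateral equilibrium, almost surely every long-run outcome has $U\ge q^{(1+\zeta)\hat B}$.
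\item[(ii)] If $n\ge\hat B$, there is a quota equilibrium with $U\le q^{(1-\zeta)\hat B}$ almost surely. The same bound holds for the probability that any given player's need in any given period is unmet.
\item[(iii)] In every bilateral equilibrium, almost surely every long-run outcome with $U\le q^{(1-\zeta)\hat B}$ has at least $(1-4\zeta)n$ players with degrees between $(1-2\zeta)\hat B$ and $(1+\zeta)\hat B$.
\end{itemize}
For equilibria that keep all links on path, (i) and (iii) also hold with $U$ replaced by the expected discounted share of unmet needs from period $0$.
\end{thm}

With $d$ links, nobody can help with probability $q^d$. By Theorem \ref{t:bound}, the least refusal rate is roughly $\exp(-\lambda\log d/(2d^3))$ in the relevant range. The two exponents agree at $d\approx\hat B$. Theorem \ref{t:eff} shows that irregular networks cannot improve on this calculation. Thus $\hat B$ plays the role among all bilateral equilibria that $B^*$ plays among stable ones.

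\section{Conclusion}

Substitutability lowers the value of each relationship, but it also makes each relationship informative about the others. Rare refusals let players use this information, and the limit on cooperation then comes from how quickly a partner can notice a lost link.

Two questions remain open. I have not determined the leading constant in Theorem \ref{t:bound} when $\eps d$ does not vanish. Also, for equilibria that remove links on path, Theorem \ref{t:eff} bounds long-run welfare only. I do not know whether a transitional phase of link removal can improve the rate for welfare discounted from period $0$.

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Blackwell, D. and L. Dubins (1962). Merging of opinions with increasing information. \emph{Annals of Mathematical Statistics} 33, 882--886.
\item \c{C}elebi, O. (2023). Substitutability in favor exchange. arXiv:2309.10749. A revision is dated June 2024; numbering here follows the arXiv version.
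\item Ellison, G. (1994). Cooperation in the prisoner's dilemma with anonymous random matching. \emph{Review of Economic Studies} 61, 567--588.
\item Frick, M., R. Iijima and Y. Ishii (2023). Monitoring with rich data. arXiv:2312.16789.
\item Jackson, M. O., T. Rodriguez-Barraquer and X. Tan (2012). Social capital and social quilts: Network patterns of favor exchange. \emph{American Economic Review} 102, 1857--1897.
\item Jackson, M. O. and H. F. Sonnenschein (2007). Overcoming incentive constraints by linking decisions. \emph{Econometrica} 75, 241--257.
\item Kaas, R. and J. M. Buhrman (1980). Mean, median and mode in binomial distributions. \emph{Statistica Neerlandica} 34, 13--18.
\item Kandori, M. (1992). Social norms and community enforcement. \emph{Review of Economic Studies} 59, 63--80.
\item M\"obius, M. (2001). Trading favors. Working paper.
\item Olszewski, W. and M. Safronov (2018). Efficient cooperation by exchanging favors. \emph{Theoretical Economics} 13, 1191--1231.
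\item Radner, R. (1985). Repeated principal-agent games with discounting. \emph{Econometrica} 53, 1173--1198.
\item Slud, E. V. (1977). Distribution inequalities for the binomial law. \emph{Annals of Probability} 5, 404--412.
\item Sugaya, T. and A. Wolitzky (2023). Monitoring versus discounting in repeated games. \emph{Econometrica} 91, 1727--1761.
\item Sugaya, T. and A. Wolitzky (2025). Nonrecursive dynamic incentives: A rate of convergence approach. \emph{Theoretical Economics} 20, 1461--1520.
\end{list}

\appendix
\section{Preliminary Results}

\subsection{Incentives in an Arbitrary Bilateral Equilibrium}

Fix a bilateral equilibrium, a network $g$, and a player $i$ with $d=d_i\ge1$. Neighbors and degrees refer to $g$. Let $\mathcal F_t$ be $i$'s information at the start of period $t$. Let $f_{ik,t}$ be the probability that $k$ refuses if $i$ asks in period $t$, and define $f_{ki,t}$ symmetrically. Both are functions of $t$ and $h_{t,ik}$.

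In \emph{frozen play} on a network, the players follow their strategies, but decisions to remove links are not carried out. The evolution of $h_{t,ik}$ in frozen play depends on the network only through the degrees of $i$ and $k$. Starting from $h_{t,ik}$, let $\E_t$ denote expectation in frozen play with degrees $(d,d_k)$, and $\E'_t$ with degrees $(d-1,d_k)$. For $f\in\{f_{ik},f_{ki}\}$, set
\[
\bar f_t=(1-\delta)\sum_{s\ge0}\delta^s\E_tf_{t+s},\qquad
\bar f'_t=(1-\delta)\sum_{s\ge0}\delta^s\E'_tf_{t+s}.
\]
After losing a link, $i$ may be refused more often, or may herself refuse less often. These effects are measured by
\[
D^+_{k,t}=(\bar f'_{ik,t}-\bar f_{ik,t})_+,\qquad D^-_{k,t}=(\bar f_{ki,t}-\bar f'_{ki,t})_+ .
\]
If $d=1$, set both to zero. For $d\ge2$ and $\theta>0$, write
\[
x=\frac{\lambda e^{\theta/(d-1)}}{2(d-1)^3},\qquad \omega=1+(1-\delta)\theta x .
\]

\begin{lem}\label{l:detect}
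Let $d\ge2$, $\theta>0$ and $z\ge1$. If $F\in[0,1]$ is a function of $h_{t+s,ik}$, then
\begin{equation}\label{e:detect}
|\E'_tF-\E_tF|\le\omega^s\Big(z\,\E_tF+\frac{z^{-\theta}}{1+\theta}\Big)-\E_tF .
\end{equation}
Moreover, $D^\pm_{k,t}\le2\sqrt{\lambda/d^3}$.
\end{lem}

\begin{proof}
Given the requests, the responses have the same distribution under both laws. So the likelihood ratio $Z$ over $s$ periods is a product of $s$ independent factors. Each period has three outcomes: $i$ asks $k$, $k$ asks $i$, or neither. Let $y,y'$ be the probabilities of an outcome under the two laws. The first and third change by $a_du_d$, and the second is unchanged. Since $n\ge3$, we have $\alpha\le1/3$, so the third is always at least $1/3$. Hence all ratios $y'/y$ and $y/y'$ are at most $1+u_d$, and
\begin{equation}\label{e:chi}
\sum\frac{(y'-y)^2}{\min\{y,y'\}}\le a_du_d^2(1+3a_d)\le\frac{\alpha}{(d-1)^3}.
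\end{equation}
By Taylor's theorem,
\[
y(y'/y)^{1+\theta}\le y+(1+\theta)(y'-y)+\frac{\theta(1+\theta)}2(1+u_d)^\theta\frac{(y'-y)^2}{\min\{y,y'\}} .
\]
Thus $\E_tZ^{1+\theta}\le[1+(1-\delta)\theta(1+\theta)x]^s$. For $C>0$, convexity gives $(Z-C)_+\le Z^{1+\theta}C^{-\theta}/(1+\theta)$. Since $ZF\le CF+(Z-C)_+$,
\begin{equation}\label{e:cut}
\E'_tF\le C\,\E_tF+\frac{C^{-\theta}}{1+\theta}\,[1+(1-\delta)\theta(1+\theta)x]^s .
\end{equation}
The bracket is at most $\omega^{1+\theta}$. Taking $C=z\omega^s$ proves \eqref{e:detect} when $\E'_tF\ge\E_tF$. Otherwise, exchange the two laws and use $(C-1)\E'_tF\le(C-1)\E_tF$.

By \eqref{e:chi}, the relative entropy over $s$ periods is at most $8\alpha s/d^3$. Pinsker's inequality gives $|\E'_tF-\E_tF|\le2\sqrt{\alpha s/d^3}$. Averaging with weights $(1-\delta)\delta^s$ and applying Jensen's inequality proves the last claim.
\end{proof}

The next lemma shows that link removal eventually becomes irrelevant to incentives, even after a deviation. Let $I_{j,t}$ indicate that $i$ provided a favor to $j$ in period $t-1$.

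\begin{lem}\label{l:ic}
Almost surely on $\{g_\infty=g\}$, for each $j\in N_i$, as $t\to\infty$,
\begin{multline}\label{e:ic}
\frac{c-\gamma}{\delta\lambda}I_{j,t}+c\,w(d_j)(1-\bar f_{ji,t})\le vpq^{d-1}\\
+\sum_{k\in N_i\setminus\{j\}}\Big[\frac{v}{d-1}\big(w(d)\bar f_{ik,t}+D^+_{k,t}\big)+c\,w(d_k)D^-_{k,t}\Big]+o(1).
\end{multline}
Also, $\E[f_{t+s}\mid\mathcal F_t]-\E_tf_{t+s}\to0$ for each fixed $s$ and $f\in\{f_{ik},f_{ki}\}$.
\end{lem}

\begin{proof}
Let $\mathcal E$ be the event that $i$'s neighbors and their degrees are the same in $g_\infty$ as in $g$. The long-run frequency of requests from a neighbor reveals that neighbor's degree, so $\mathcal E\in\mathcal F_\infty$ up to a null set. Let $1-\xi_t$ be the probability, given $\mathcal F_t$, that $\mathcal E$ occurs and no link anywhere is removed from period $t$ on. If uniformly bounded variables $Y_t$ converge almost surely to $Y$, then $\E[Y_t\mid\mathcal F_t]\to\E[Y\mid\mathcal F_\infty]$ almost surely (Blackwell and Dubins, 1962). Hence $\xi_t\to0$ almost surely on $\mathcal E$.

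Couple actual play with frozen play on $g_t$ until the first removal. Given $\mathcal F_t$, with probability at least $1-\xi_t$ the two agree forever and $g_t$ gives $i$ and her neighbors the degrees they have in $g$. This proves the last claim. It also shows that $i$'s continuation payoff, divided by $\lambda$, is
\begin{equation}\label{e:on}
\sum_{k\in N_i}\Big[v\,w(d)(1-\bar f_{ik,t})-w(d_k)\big(c-(c-\gamma)\bar f_{ki,t}\big)\Big]+o(1).
\end{equation}

Now let $i$ remove $ij$ in period $t$ and follow her strategy on her other links. Fix $T$, and let $\kappa=\min\{\alpha q^n,a_n\}$. Every $T$-period sequence of requests that is possible in frozen play on $g_t-ij$ has probability at least $\kappa^T$ in frozen play on $g_t$. Given that sequence, decisions on links other than $ij$ have the same distribution in both cases, because strategies are bilateral. So the deviation is followed by a further removal within $T$ periods with conditional probability at most $\kappa^{-T}\xi_t$. Letting $t\to\infty$ and then $T\to\infty$ shows that the deviation payoff, divided by $\lambda$, is
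\begin{equation}\label{e:off}
\sum_{k\in N_i\setminus\{j\}}\Big[v\,w(d-1)(1-\bar f'_{ik,t})-w(d_k)\big(c-(c-\gamma)\bar f'_{ki,t}\big)\Big]+o(1).
\end{equation}

In equilibrium, \eqref{e:on} is at least \eqref{e:off}. If $I_{j,t}=1$, then $i$ could also have refused $j$ in period $t-1$ before removing the link. This saves $c-\gamma$ and affects no other link, so the difference is then at least $(c-\gamma)/(\delta\lambda)$. Now \eqref{e:ic} follows from $dw(d)-(d-1)w(d-1)=pq^{d-1}$, $w(d-1)-w(d)\le w(d)/(d-1)$ and $w(d-1)\le1/(d-1)$. For $d=1$ the sum in \eqref{e:off} is empty and $w(1)=p$.
\end{proof}

\begin{lem}\label{l:avg}
Almost surely on $\{g_\infty=g\}$, the following holds for every long-run outcome $(g,r)$. Along some sequence of horizons, the time averages of $\bar f_{ik,t}$, $\bar f_{ki,t}$ and $I_{k,t}$ converge to $r_{ik}$, $r_{ki}$ and $a_{d_k}(1-r_{ki})$, and those of $D^\pm_{k,t}$ converge to limits $\Delta^\pm_k$. These satisfy $\Delta_k^-\le r_{ki}$ and
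\begin{equation}\label{e:sum}
c\sum_{k\in N_i}w(d_k)\big(1-r_{ki}-d\Delta^-_k\big)\le v\Big[dpq^{d-1}+\sum_{k\in N_i}\big(w(d)r_{ik}+\Delta^+_k\big)\Big].
\end{equation}
If $d\ge2$, $z\ge1$, $\theta>0$ and $\theta x<1$, then
\begin{equation}\label{e:lin}
\Delta^+_k\le\frac{zr_{ik}+z^{-\theta}/(1+\theta)}{1-\theta x}-r_{ik},
\end{equation}
and the same holds for $\Delta^-_k$ with $r_{ki}$ in place of $r_{ik}$.
\end{lem}

\begin{proof}
By the strong law for bounded martingale differences, $i$ makes $a_dT+o(T)$ requests to $k$ before period $T$, and $a_d\sum_{t<T}f_{ik,t}+o(T)$ of them are refused. So the averages of $f_{ik,t}$ converge to $r_{ik}$ along the horizons that define $r$. Requests from $k$ to $i$ are treated in the same way, which also gives the average of $I_{k,t}$.

For fixed $s\ge1$, the same strong law on each residue class modulo $s$ shows that the averages of $f_{t+s}-\E[f_{t+s}\mid\mathcal F_t]$ vanish. By Lemma \ref{l:ic}, $\E_tf_{t+s}$ then has the same limiting average as $f_t$. By dominated convergence, so does $\bar f_t$. Pass to a subsequence on which the averages of $D^\pm_{k,t}$ converge.

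We have $D^-_{k,t}\le\bar f_{ki,t}$ by definition. To get \eqref{e:sum}, drop the first term of \eqref{e:ic}, sum over $j$, and average. To get \eqref{e:lin}, apply \eqref{e:detect} to $F=f_{t+s}$, sum with weights $(1-\delta)\delta^s$, and average over $t$. The limits may be interchanged because $(1-\delta)\sum_s(\delta\omega)^s\le1/(1-\theta x)$.
\end{proof}

\subsection{Incentives under Quotas}

Let $\eta=(v-c)/(12v)$. For a quota profile on a $d$-regular network, write $\mu=La_d$, $\bar Q=Q(0)$, and
\[
H(a,l)=\E\min\{\Bin(L,a),l\},\qquad Y(a)=\E\,H\big(a,Q(\Bin(KL,a))\big).
\]
Thus $Y(a)$ is the expected number of favors per block that a player eventually obtains from a neighbor whom she asks at rate $a$.

\begin{lem}\label{l:quota}
Suppose that $(1-\delta)L\le\eta$, $\mu\ge\eta^{-2}$ and $(1-2\eta)\mu\le Q(\cdot)\le2\mu$. Suppose also that each $m\in\{2,\ldots,d\}$ satisfies at least one of
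\begin{align}
H(a_{m-1},\bar Q)-H(a_m,\bar Q)&\le\eta\mu/(m-1),\label{e:cap}\\
\delta^{KL}\,[Y(a_m)-Y(a_{m-1})]&\ge u_m\bar Q.\label{e:rev}
\end{align}
Then the quota profile is a bilateral equilibrium.
\end{lem}

\begin{proof}
\textbf{Beliefs.} Take the limit of beliefs generated by independent trembles of equal, vanishing probability at all decisions. Any history of $i$ can be generated with the same trembles on her own links and none elsewhere, because a period without a request always has positive probability. So at every history $i$ believes that all links not involving her are present and in good standing. In particular, each of her remaining neighbors has degree $d$.

\textbf{The value of one link.} Fix any history of requests from $i$ to a neighbor, and measure time from the current period. Let $G(a)$ be the expected discounted number of favors that she will be owed if she asks at rate $a$ from now on. Let $\bar G=a_d/(1-\delta)$, so that $\mu\le\eta\bar G$. I claim that
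\begin{equation}\label{e:G}
\begin{aligned}
G(a_m)&\ge(1-5\eta)\bar G&&(1\le m\le d),\\
(m-1)[G(a_{m-1})-G(a_m)]&\le5\eta\bar G&&(2\le m\le d).
\end{aligned}
\end{equation}
Number the current block $0$. Let block $b\ge1$ start at time $t_b\in[(b-1)L+1,bL]$, and let $Y_b(a)$ be the expected number of favors owed in it. For $a\ge a_d$, we have $Y_b(a)\ge(1-2\eta)\mu-\sqrt\mu\ge(1-3\eta)\mu$. Therefore
\[
G(a)\ge\frac{\delta^{2L}}{1-\delta^L}(1-3\eta)\mu\ge(1-2\eta)(1-3\eta)\bar G,
\]
which gives the first inequality.

For the second, write $a=a_m$, $a'=a_{m-1}$ and $u=u_m$. Let $\psi_t(a)$ be the probability that a favor requested at time $t$ would be owed. Additional earlier requests can only make this less likely, so $\psi_t$ is nonincreasing. Hence $e_t:=a'\psi_t(a')-a\psi_t(a)\le ua\psi_t(a)$, and the positive parts of the $e_t$ sum to at most $u\bar Q$ in any block. For $t$ in block $b\ge1$, write $\delta^t=(\delta^t-\delta^{t_{b+1}})+\delta^{t_{b+1}}$, and note that the first term lies in $[0,\delta^{t_b}-\delta^{t_{b+1}}]$. This gives
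\[
G(a')-G(a)=\sum_t\delta^te_t\le2u\bar Q+\sum_{b\ge1}\delta^{t_{b+1}}[Y_b(a')-Y_b(a)].
\]
The first term is at most $4\eta\bar G/(m-1)$.

Suppose that \eqref{e:cap} holds. A higher request rate makes each quota stochastically smaller, and $H(a',l)-H(a,l)$ is nondecreasing in $l$. So every bracket is at most $\eta\mu/(m-1)$, and the sum is at most $\eta\bar G/(m-1)$. Suppose instead that \eqref{e:rev} holds. The bracket is at most $u\bar Q$ for $b\le K$. For $b>K$ it equals $Y(a')-Y(a)\le-\delta^{-KL}u\bar Q$. So the sum is nonpositive. This proves \eqref{e:G}.

\textbf{Sequential rationality.} Suppose that $i$ has $m$ links in good standing, with arbitrary histories. Each costs her at most $c\bar G$, and this cost does not depend on her other links. By \eqref{e:G}, losing any one of them lowers her continuation payoff by at least
\[
v(1-5\eta)\bar G-5v\eta\bar G-c\bar G=2v\eta\bar G\ge2v\mu\ge c/\delta .
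\]
This holds for every $m\le d$. So she gains neither from removing a set of such links nor from refusing an owed favor. Her response to any other request does not affect future play, so refusing is optimal because $\gamma<c$. A link that is not in good standing is removed by her partner, so removing it is optimal too. The one-shot deviation principle completes the proof.
\end{proof}

\section{Proofs}

Write $\ell=\log(1/\eps)$ and $A=\log(1/(\eps d))$, so that $\ell=A+\log d$. The symbols $\gtrsim$ and $\asymp$ denote inequality and equality up to positive constant factors.

\subsection{Proof of Proposition \ref{p:exact}}

A stable network is $\eps$-stable for every $\eps$. Conversely, let $g$ be $\eps$-stable with $\eps\le1/2$. Fix $\theta$ so small that $\theta x<1$ for all $2\le d<n$, and take $z=\eps^{-1/2}$ in \eqref{e:lin}. Then all $\Delta^\pm_k$ are bounded by a quantity that vanishes with $\eps$. Multiply \eqref{e:ic} by $I_{j,t}$ and average over time. The limiting average of $I_{j,t}$ is at least $a_n/2$, so
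\[
\frac{c-\gamma}{\delta\lambda}\le vpq^{d_i-1}-c\,w(d_j)+o(1)\qquad\text{as }\eps\to0,
\]
uniformly over equilibria. There are finitely many pairs $(d_i,d_j)$, so \eqref{e:sust} holds once $\eps$ is small enough.\qed

\subsection{Proof of Theorem \ref{t:bound}: Necessity}

Let $g$ be $\eps$-stable, and let $i$ have the maximum degree $d>\bar B\ge1$. Take a path with a long-run outcome $(g,r)$, with all $r_{ik},r_{ki}\le\eps$, on which Lemmas \ref{l:ic} and \ref{l:avg} hold. Set $W_i=\sum_{k\in N_i}w(d_k)$, and let $\Delta$ be the largest of the $\Delta^\pm_k$. Since $W_i\ge dw(d)\ge p$, dividing \eqref{e:sum} by $W_i$ gives
\[
c-\frac{vpq^{d-1}}{w(d)}\le(v+c)\eps+\Big(c+\frac vp\Big)d\Delta .
\]
The left side is bounded away from zero for $d>\bar B$. So there are constants $\eps_0\in(0,1/e]$ and $c_0\in(0,1]$ such that $\Delta\ge c_0/d$ whenever $\eps\le\eps_0$.

For such $\eps$, let $A_0=\log(1+c_0/(\eps d))$. The right side of \eqref{e:lin} is increasing in $r_{ik}$. Taking $z=\eps^{-1/(1+\theta)}$ and using $1+1/(1+\theta)\le e^{1/(1+\theta)}$ yields
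\begin{equation}\label{e:master}
\theta x\ge1-\exp\Big(\frac{\ell+1}{1+\theta}-A_0\Big).
\end{equation}
This is trivial if $\theta x\ge1$, so it holds for all $\theta>0$. Note that $x\asymp\lambda/d^3$ whenever $\theta=O(d)$.

\textbf{Case 1: $\eps\le\eps_0$ and $A_0\le2$.} Here $\eps d\gtrsim1$ and $A_0\asymp1/(\eps d)$. Take $\theta=2(\ell+1)/A_0\asymp\ell\eps d=O(d)$. Then \eqref{e:master} gives $\theta x\ge1-e^{-A_0/2}\gtrsim A_0$. Hence $\lambda\gtrsim d/(\eps^2\ell)\asymp\Lambda(d,\eps)$.

\textbf{Case 2: $\eps\le\eps_0$ and $A_0>2$.} Here $\eps d<1$ and $A+\log c_0\le A_0\le A+1$. For $b\in[1,A_0/2]$, take
\[
\theta=\frac{\ell+1}{A_0-b}-1=\frac{\log d+b+(A+1-A_0)}{A_0-b}>0 .
\]
Then $\theta x\ge1-e^{-b}$. With $b=1$ we have $\theta\asymp\log d/(1+A)$, and so $\lambda\gtrsim\Lambda(d,\eps)$. If $d\to\infty$ and $A\to\infty$, take $b=\sqrt{\min\{A,\log d\}}$. Then $\theta\sim\log d/A$ and $x\sim\lambda/(2d^3)$. Hence $\lambda\ge(2-o(1))\Lambda(d,\eps)$, which gives $C_1=2-\zeta$.

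\textbf{Case 3: $\eps_0<\eps\le1/2$.} Here $\Lambda(d,\eps)\asymp d$, so we may assume that $\lambda\le d/64$. Lemma \ref{l:detect} gives $D^\pm_{k,t}\le1/(4d)$, and then \eqref{e:sum} gives $cW_i\le7v$. There are arbitrarily late dates with $I_{j,t}=1$. Along them, \eqref{e:ic} and $pq^{d-1}\le w(d)\le1/d$ give $(c-\gamma)/\lambda\le4v/d$. Hence $\lambda\gtrsim d$.\qed

\subsection{Proof of Theorem \ref{t:bound}: Sufficiency}

I use three facts about $X\sim\Bin(T,a)$ with mean $\nu$.
\begin{itemize}
\item Chernoff's bound: $\Pr(X\ge(1+\rho)\nu)\le e^{-\rho^2\nu/3}$ for $0<\rho\le1$.
\item The median bound: $\Pr(X\ge\lfloor\nu\rfloor)\ge1/2$ (Kaas and Buhrman, 1980).
\item Slud's (1977) inequality: if $a\le1/4$ and $s\in[\nu,T]$ is an integer, then $\Pr(X\ge s)\ge1-\Phi\big((s-\nu)/\sqrt{\nu(1-a)}\big)$, where $\Phi$ is the standard normal distribution function.
\end{itemize}

\textbf{Step 1: Constant quotas.} Let $L=\lfloor\eta/(1-\delta)\rfloor$, $K=1$, $\rho=\eta/(2d)$ and $Q\equiv\bar Q=\lceil(1+\rho)\mu\rceil$. We have $\mu\ge(\eta\lambda-1)p/d$. So $\mu\ge32d^2\ell/\eta^2$ once $\lambda$ exceeds a constant multiple of $d^3\ell$. The left side of \eqref{e:cap} is then at most
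\[
\bar Q-H(a_d,\bar Q)\le\rho\mu+1+\sqrt\mu\le\eta\mu/d,
\]
so Lemma \ref{l:quota} applies. A request is refused with probability at most $e^{-\rho^2\mu/3}\le\eps$. For bounded $d$ we have $\Lambda(d,\eps)\asymp d^3\ell$, so this proves (ii) for $d$ below any fixed constant.

\textbf{Step 2: Parameters for large $d$.} Let $C_0=64/\eta$ and $M_0=20eC_0$, and fix $\zeta\in(0,1)$. Consider any sequence of parameters with $d\to\infty$ and $\eps\to0$ in one of the following regimes, with $\lambda_0,\tau,\pi$ as shown.
\[
\begin{array}{l|ccc}
&\lambda_0&\tau&\pi\\\hline\\[-3mm]
\text{I: }\eps d\ge M_0&\dfrac{4M_0^2d}{\eps^2\ell}&1&\dfrac{\eps}{10}\\[4mm]
\text{II: }A\to\infty&\dfrac{2(1+\zeta)^2}{1-\zeta}\,\dfrac{d^3A}{\log d}&(1-\zeta)\dfrac{A\log d}{\ell}&\dfrac{2C_0e^\tau}{d}
\end{array}
\]
I show that, far enough along the sequence, quotas support every $d$-regular network with refusal rate $\eps$ whenever $\lambda\ge\lambda_0$. All inequalities below are meant in this eventual sense.

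Let $L=\lfloor\eta\lambda_0/\alpha\rfloor$, and let $K$ be the largest integer with $(1-\alpha/\lambda_0)^{KL}\ge e^{-\tau}$. Set $T=KL$ and $\rho=\max\{\sqrt{6\ell/\mu},\,4/(pd)\}$. Then $(1-\delta)L\le\eta$, $\delta^T\ge e^{-\tau}$, and
\[
\mu\sim\eta\lambda_0/d\to\infty,\qquad1\le K=O(\tau),\qquad\alpha T\ge(1-o(1))(\tau-\eta)\lambda_0,\qquad\eps/10\le\pi\to0 .
\]
In regime I, $\rho=O(\eps\ell+1/d)$. In regime II, $\tau\to\infty$, $e^\tau\le d^{1-\zeta}$ and $\rho=O((\log d)/d)$. So in both regimes
\begin{equation}\label{e:small}
e^\tau K\rho\to0,\qquad\rho^2\mu\ge6\ell\to\infty .
\end{equation}

\textbf{Step 3: The review.} Let $S\sim\Bin(T,a)$ under $\Pr_a$. Let $s^*$ be the largest integer with $\Pr_{a_{d-1}}(S\ge s^*)\ge\pi$, and write $P(a)=\Pr_a(S\ge s^*)$. I claim that
\begin{equation}\label{e:test}
P(a_d)\le\eps/2,\qquad P(a_{d-1})-P(a_d)\ge C_0e^\tau/d .
\end{equation}
Let $\nu=Ta_{d-1}$, and note that $\nu/\ell\to\infty$. The median and Chernoff bounds give $\lfloor\nu\rfloor\le s^*<2\nu$. At rate $a_{d-1}$, therefore,
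\[
\frac{\Pr(S=s^*)}{\Pr(S=s^*+1)}=\frac{(s^*+1)(1-a_{d-1})}{(T-s^*)a_{d-1}}\le4 .
\]
Since $\Pr_{a_{d-1}}(S\ge s^*+1)<\pi$, it follows that $\pi\le P(a_{d-1})\le5\pi$. Slud's inequality at $s^*+1$ gives $s^*-\nu\ge(1-o(1))y\sqrt\nu$, where $y=\sqrt{2\log(1/\pi)}$.

Let $\Gamma$ be the log likelihood ratio of $a'=a_{d-1}$ against $a=a_d$ at $S=s^*$, and let $\sigma=\sqrt{\alpha T/d^3}$. The Bernoulli relative entropy satisfies $\mathrm{KL}(a'\|a)\ge(a'-a)^2/(2a')$, so
\[
\Gamma=T\,\mathrm{KL}(a'\|a)+(s^*-\nu)\log\frac{a'(1-a)}{a(1-a')}\ge(1-o(1))\Big(\frac{\sigma^2}2+\sigma y\Big).
\]
The likelihood ratio increases in $S$, so $P(a_d)\le e^{-\Gamma}P(a_{d-1})$.

In regime I, $\sigma^2\ge\lambda_0/(2d^3)$ and $y^2\ge2\ell$. Thus $\Gamma\ge M_0/(\eps d)$, and $1-e^{-\Gamma}\ge M_0/(2\eps d)$ because $M_0/(\eps d)\le1$. Together with $\pi=\eps/10$, this gives \eqref{e:test}.

In regime II, $\sigma^2\ge(2-o(1))(1+\zeta)^2A^2/\ell$. Also, $\log d-\tau$ tends to infinity and is at least $(\log d)^2/\ell$, so $y^2\ge(2-o(1))(\log d)^2/\ell$. Hence
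\[
\Gamma\ge(1+\zeta-o(1))\Big(A+\frac{A\log d}\ell\Big)\ge A+\tau+\log(20C_0).
\]
So $5\pi e^{-\Gamma}\le\eps/2$ and $1-e^{-\Gamma}\ge1/2$, which again gives \eqref{e:test}.

\textbf{Step 4: The quota.} Let $\bar Q=\lceil(1+\rho)\mu\rceil$, $J_0=\lfloor\eta\mu/2\rfloor$ and $J_1=\lceil32e^\tau\rceil$. Define
\[
\phi(S)=J_0\mathbf 1\{S\ge s^*\}+\min\{J_0,\,J_1(S-s^*+1)_+\},\qquad
Q(S)=\begin{cases}\bar Q&S<s^*,\\ \lfloor\mu\rfloor-\phi(S)&S\ge s^*.\end{cases}
\]
The jump in $\phi$ deters the first removal of a link. Its sloped part keeps deterring a player who already expects to fail the review. The cap $\bar Q$ deters a player who has lost many links.

We have $(1-2\eta)\mu\le Q\le2\mu$. On path, a request is refused with probability at most $P(a_d)+e^{-\rho^2\mu/3}\le\eps$. It remains to check \eqref{e:cap} or \eqref{e:rev} for each $m$. Let $X\sim\Bin(L,a_m)$.

\textbf{Case 1: $a_m\ge(1+3\rho)a_d$.} The derivative of $H(a,\bar Q)$ in $a$ is $L\Pr(\Bin(L-1,a)<\bar Q)$. It is nonincreasing, and at $a_m$ it equals $\E[X\mathbf 1\{X\le\bar Q\}]/a_m$. So the left side of \eqref{e:cap} is at most $u_m\bar Q\Pr(X\le\bar Q)$. By stochastic monotonicity and Chebyshev's inequality at the rate $(1+3\rho)a_d$, this probability is $O(1/(\rho^2\mu))=o(1)$, uniformly in $m$. Thus \eqref{e:cap} holds.

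\textbf{Case 2: $a_m<(1+3\rho)a_d$.} Then $p/m\le w(m)\le2/d$. So $u_m\le2/m\le\rho$ and $a_{m-1}\le(1+5\rho)a_d$. Let $\Psi(a)=\E\,\phi(\Bin(T,a))$. I claim that
\begin{equation}\label{e:slope}
\Psi(a_{m-1})-\Psi(a_m)\ge8e^\tau L(a_{m-1}-a_m).
\end{equation}
By \eqref{e:test} and $J_0\ge\eta\mu/4$,
\[
J_0[P(a_{d-1})-P(a_d)]\ge16e^\tau\mu/d\ge8e^\tau L(a_{d-1}-a_d).
\]
This proves the claim for $m=d$. For $m<d$, it suffices to show that $\Psi'(a)\ge8e^\tau L$ for all $a\in[a_{d-1},(1+5\rho)a_d]$.

Let $S'\sim\Bin(T-1,a)$ and $a^\circ=(s^*-1)/(T-1)$. The derivative $P'(a)=T\Pr(S'=s^*-1)$ is increasing on $[0,a^\circ]$. So if $a\le a^\circ$, the last display gives $\Psi'(a)\ge J_0P'(a)\ge8e^\tau L$. If $a>a^\circ$, use
\[
\Psi'(a)=T\,\E[\phi(S'+1)-\phi(S')]\ge TJ_1\Pr\big(s^*-1\le S'\le s^*-2+J_0/J_1\big).
\]
The median bound gives $\Pr(S'\ge s^*-1)\ge1/2$. The mean and variance of $S'$ are at most $(1+5\rho)K\mu$, and $s^*\ge K\mu$. By \eqref{e:small}, both $(J_0/J_1)/(\rho K\mu)$ and $\rho K\mu/\sqrt{K\mu}$ tend to infinity. So Chebyshev's inequality gives $\Pr(S'>s^*-2+J_0/J_1)\le1/4$. Hence $\Psi'(a)\ge TJ_1/4\ge8e^\tau L$, proving \eqref{e:slope}.

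For $1\le l\le\lfloor\mu\rfloor$, we have $H(a_m,l)-H(a_m,l-1)=\Pr(X\ge l)\ge1/2$. So $H(a_m,Q(S))+\phi(S)/2$ is nonincreasing in $S$. Also, $H(a_{m-1},l)\le H(a_m,l)+u_m\bar Q$ for $l\le\bar Q$, because $H(\cdot,l)$ is concave and vanishes at zero. Therefore
\[
Y(a_m)-Y(a_{m-1})\ge\tfrac12[\Psi(a_{m-1})-\Psi(a_m)]-u_m\bar Q\ge(4e^\tau-2)u_m\mu\ge e^\tau u_m\bar Q .
\]
This gives \eqref{e:rev}, and Lemma \ref{l:quota} shows that the profile is a bilateral equilibrium.

\textbf{Step 5: The whole range.} The sequence in Step 2 was arbitrary. So regime II, with $\zeta$ small, proves that $C_2$ can be taken arbitrarily close to $2$ when $d$ and $1/(\eps d)$ are large. The two regimes also give constants $d_1,M_1,\eps_1$ such that (ii) holds for $d\ge d_1$ whenever $\eps\le1/(M_1d)$ or $M_0/d\le\eps\le\eps_1$. We may assume that $d_1\ge M_0/\eps_1$. Any other $\eps\le1/2$ can be lowered into one of these ranges by a bounded factor, which changes $\Lambda(d,\eps)$ by a bounded factor. Step 1 covers $d<d_1$.\qed

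\subsection{Proof of Theorem \ref{t:eff}}

Limits are taken as $\lambda\to\infty$, uniformly over societies and equilibria. Note that $\log\hat B\sim\frac14\log\lambda$, so
\begin{equation}\label{e:B}
\lambda\log\hat B\sim2\hat B^4\log(1/q).
\end{equation}
As before, $W_i=\sum_{k\in N_i}w(d_k)$ measures the requests that $i$ receives. We have $W_i\le d_i$ and
\begin{equation}\label{e:load}
\sum_iW_i=\sum_k(1-q^{d_k})\ge n(1-U).
\end{equation}
Restrict attention to the probability-one event on which Lemma \ref{l:avg} holds for all networks and players.

\begin{lem}\label{l:load}
Fix $b>b_1>0$ and $b_2>0$ with $b_1b_2^3>1$. In any long-run outcome with $U\le q^{b\hat B}$, only $o(n)$ players have $d_i\le b_1\hat B$. Moreover, the sum of $W_i$ over players with $d_i\le b_1\hat B$ or $d_i\ge b_2\hat B$ is $o(n)$.
\end{lem}

\begin{proof}
Let $z=q^{-b_1\hat B}$, so that $zU$ vanishes faster than any power of $1/\lambda$. At most $nzU$ players have $d_i\le b_1\hat B$, and each has $W_i\le b_1\hat B$. This proves both claims about these players. For the others, let
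\[
R_i=\sum_{k\in N_i}\big(w(d_i)r_{ik}+w(d_k)r_{ki}\big),\qquad\text{so that}\qquad\sum_iR_i\le2nU .
\]

Suppose that $d=d_i>\lambda^2$. Lemma \ref{l:detect} gives $d\Delta^\pm_k\le2\lambda^{-1/2}$. Then \eqref{e:sum} gives $W_i\le o(1)+O(R_i)$.

Suppose that $b_2\hat B\le d\le\lambda^2$. Fix $\beta\in(1,b_1b_2^3)$ and take $\theta=\beta\log d/\log z=o(1)$, so that $z^{-\theta}=d^{-\beta}$. The function $d^{-3}\log d$ is decreasing on this range, so \eqref{e:B} gives
\[
\theta x\le\frac{\beta+o(1)}{b_1b_2^3},
\]
which stays bounded away from one. By \eqref{e:lin}, $\Delta^+_k=O(zr_{ik}+d^{-\beta})$. We also have $\sum_kr_{ik}\le dR_i/p$ and $\Delta^-_k\le r_{ki}$. So \eqref{e:sum} gives
\[
W_i=O\big(dq^{d-1}+d^{1-\beta}+dzR_i\big)\le o(1)+O(\lambda^2zR_i).
\]
Summing over both groups gives a total of at most $o(n)+O(n\lambda^2zU)=o(n)$.
\end{proof}

For (i), suppose that $U\le q^{(1+\zeta)\hat B}$. Lemma \ref{l:load} with $b=1+\zeta$ and $b_1=b_2=1+\zeta/2$ gives $\sum_iW_i=o(n)$, contradicting \eqref{e:load}.

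For (ii), take an even $d=(1-\zeta/2)\hat B+O(1)$. Since $d<n$, a $d$-regular network exists. With $\eps=q^d$, \eqref{e:B} gives $2\Lambda(d,\eps)\sim(1-\zeta/2)^4\lambda$. By Theorem \ref{t:bound}, quotas support this network with refusal rate $\eps$. The share of unmet needs, in each period and in the long run, is then at most $2q^d\le q^{(1-\zeta)\hat B}$.

For (iii), apply Lemma \ref{l:load} with $b=1-\zeta$, $b_1=1-2\zeta$ and $b_2=1+\zeta$. This is allowed because $b_1b_2^3\ge1+\zeta-6\zeta^2>1$. Let $\mathcal M$ be the set of players with degrees between $b_1\hat B$ and $b_2\hat B$. By \eqref{e:load}, $\sum_{i\in\mathcal M}W_i\ge n-o(n)$. Requesters of degree at most $b_1\hat B$ contribute $o(n)$ to this sum. Every other requester contributes at most $1/(b_1\hat B)$ per link. Hence $|\mathcal M|\,b_2/b_1\ge n-o(n)$. Since $b_1/b_2\ge1-3\zeta$, this proves (iii).

Finally, suppose that the equilibrium keeps all links on path. In the proof of Lemma \ref{l:ic}, with $g=g_0$, we then have $\xi_t=0$. So \eqref{e:ic} holds at $t=0$ with no error term. Put $r_{ik}=\bar f_{ik,0}$ and $\Delta^\pm_k=D^\pm_{k,0}$. Then $U(g,r)$ is the expected discounted share of unmet needs, and \eqref{e:sum}, $\Delta_k^-\le r_{ki}$ and $\Delta_k^\pm\le2\sqrt{\lambda/d^3}$ all hold. Taking $C=z$ in \eqref{e:cut} gives
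\[
\Delta^+_k\le zr_{ik}+\frac{z^{-\theta}}{1-\theta(1+\theta)x}\qquad\text{whenever }\theta(1+\theta)x<1 .
\]
Since $\theta=o(1)$ in Lemma \ref{l:load}, this inequality can replace \eqref{e:lin} there. The proofs of (i) and (iii) then apply without change.\qed

\end{document}
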